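\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{\widetilde{T}}

\title{Fully commutative cells and descent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Green and Losonczy that the fully
commutative elements of a Coxeter group of type $B$ are compatible with the
Kazhdan--Lusztig basis and cells, using a parity argument for permutations
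and one induction on length.
\end{abstract}

\maketitle

\section*{Introduction}

An element of a Coxeter group $W$ is fully commutative \cite{St} when its
reduced expressions form a single commutation class. The set $W_c$ of these
elements indexes a basis of the generalized Temperley--Lieb algebra of Fan
\cite{Fan} and Graham \cite{Gra}, which is a quotient $\HH/\J$ of the Hecke
algebra of $W$.

The Kazhdan--Lusztig basis $\{C'_w\}$ of $\HH$ divides $W$ into cells
\cite{KL}, and Fan and Graham knew that $W_c$ is a union of two-sided cells
in type $A$. Green and Losonczy \cite[Theorem 2.2.3]{GL} gave eight
equivalent conditions that force this behaviour, one being that $\J$ is
spanned by the $C'_w$ with $w\notin W_c$. Their main result
\cite[Theorem 3.1.1]{GL} is that the conditions hold in type $B$. Our
purpose is to give a short proof of that result, with all eight conditions
verified directly.

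The original proof builds on \cite{GL99,GL00} and bounds the degrees of
coefficients in the monomial basis of $\HH/\J$ through a sequence of ten
lemmas and propositions. Shi \cite{Shi1,Shi2} later settled the question
about cells for all finite and affine groups. He showed that in many of them,
including type $B$, star operations carry any $w\notin W_c$ to an element
with two noncommuting descents (\cite[Lemma 2.2]{Shi2}; see
\cite[Remark 3.6]{Gr07}). Green \cite{Gr07} adopted this as a hypothesis,
Property S, and obtained a more uniform treatment. His theory is developed
inside $\HH/\J$, using Graham's basis, the canonical basis and a family of
sublattices.

We keep Shi's idea, but work in $\HH$ itself. The proof has two steps.
In type $B$, the pigeonhole principle shows that each $w\notin W_c$ has a
reduced expression ending in two noncommuting generators
(Lemma~\ref{parity}). In any Coxeter group with this property, an induction
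on the left ideals $\HH C'_w$ identifies $\J$ (Theorem~\ref{criterion}).
Beyond textbook facts on Coxeter groups, we need only the elementary formulae
of \cite[\S2]{KL}. We use no positivity, $a$-function, classification of
cells, normal forms or monomial calculations. Even Graham's basis theorem, in
the types considered, is a consequence of the argument and not an input.

Several ingredients have precedents. Lemma~\ref{string} is known, and
Lemma~\ref{parity} is a form of Shi's lemma; we prove both from scratch.
Green \cite{Gr09} combined Shi's lemma with Proposition~\ref{kl}\,(ii) to
bound leading coefficients in affine type $A$. Decreasing subsequences of
length three detect the failure of full commutativity in type $A$ by
\cite{BJS}, and the last two letters of reduced expressions are studied
through consecutive patterns in \cite[\S2.1]{Gern}; see also \cite{Laird}.
What we believe to be new is the parity proof of Lemma~\ref{parity} and the
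induction, which yields both inclusions between $\J$ and the span of the
$C'_w$, $w\notin W_c$, together.

The proof of the main theorem is contained in \S2.2 and \S3.2. As a
supplement, \S3.3 treats the other finite groups by hand, including types
$F_4$, $H_3$ and $H_4$, for which \cite{GL} used a computer.

\section{Descent sets and Kazhdan--Lusztig bases}

\subsection{Descent sets}

Let $W=W(X)$ be the Coxeter group of a Coxeter graph $X$, with generating
set $S$, length function $\ell$ and Bruhat order $<$. Put
$R(w)=\{s\in S: ws<w\}$. Generators $s,t$ are \emph{adjacent} if
$st\neq ts$, and $w_{st}$ denotes the longest element of
$\langle s,t\rangle$ when this group is finite. A product is \emph{reduced}
if its length is the sum of the lengths of its factors. We say that $w$
\emph{ends in} $ts$ if one of its reduced expressions does.

\begin{definition}
The set $W_c$ consists of the elements that are not reduced products
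$xw_{st}y$ with $s,t$ adjacent. It is stable under inversion.
\end{definition}

The following facts are standard; see \cite[\S\S1.5, 2.3, 2.4]{BB} and
\cite[Proposition 1.1]{St}.

\begin{proposition}\label{cox}\leavevmode
\begin{enumerate}
\item[(i)] If $s\in R(w)$, then deleting a suitable letter from any given
reduced expression for $w$ leaves a reduced expression for $ws$.
\item[(ii)] Let $I\subseteq S$. Each $w$ factors uniquely as $ud$ with
$R(u)\cap I=\emptyset$ and $d\in\langle I\rangle$, and all such products are
reduced. If $I\subseteq R(w)$, then $\langle I\rangle$ is finite and $d$ is
its longest element. In particular, $w\notin W_c$ if $R(w)$ contains two
adjacent generators.
\item[(iii)] The reduced expressions of an element $w\in W_c$ are related by
commutations. Hence, if $t\in R(w)$, the last $t$ in any one of them commutes
with all later letters.
\end{enumerate}
\end{proposition}

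\subsection{Kazhdan--Lusztig bases and cells}

Put $\A=\mathbb Z[v,v^{-1}]$, $\A^-=\mathbb Z[v^{-1}]$ and $q=v^2$. The
Hecke algebra $\HH$ has an $\A$-basis $\{T_w\}$, with $T_xT_y=T_{xy}$ for
reduced products and $(T_s-q)(T_s+1)=0$ for $s\in S$. Write
$\T_w=v^{-\ell(w)}T_w$. The bar involution is the ring automorphism with
$v\mapsto v^{-1}$ and $T_w\mapsto T_{w^{-1}}^{-1}$. By \cite{KL}, there is
exactly one bar-invariant element
\begin{equation}\label{tri}
C'_w=v^{-\ell(w)}\sum_x P_{x,w}T_x\ \in\ \T_w+\sum_{x<w}v^{-1}\A^-\,\T_x .
\end{equation}
Let $\mu(x,w)$ be the coefficient of $v^{-1}\T_x$ in $C'_w$. The
$\A$-linear anti-automorphism $T_w\mapsto T_{w^{-1}}$ sends $C'_w$ to
$C'_{w^{-1}}$, so left and right may be interchanged in the next statement.

\begin{proposition}[Kazhdan--Lusztig]\label{kl}
Let $w\in W$, $s\in S$ and $t\in R(w)$, the last being needed only in
{\rm(ii)--(iv)}.
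\begin{enumerate}
\item[(i)] If $s\in R(w)$, then $C'_wC'_s=(v+v^{-1})C'_w$. Otherwise
\[
C'_wC'_s=C'_{ws}+\sum_{x<w,\ s\in R(x)}\mu(x,w)\,C'_x .
\]
\item[(ii)] If $\mu(x,w)\neq0$ and $t\notin R(x)$, then $x=wt$.
\item[(iii)] We have $P_{x,w}=P_{xt,w}$ for all $x$.
\item[(iv)] The left ideal $\HH C'_w$ lies in the span of the $C'_x$ with
$t\in R(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (i)--(iii) are in \cite[\S\S2.2--2.3]{KL}. By (iii),
$C'_w\in\HH(1+T_t)=\HH C'_t$, so (iv) follows from (i).
\end{proof}

\begin{definition}
The preorder $\le_L$ is generated by the relations $x\le_L w$ for which
$C'_x$ occurs in some $C'_sC'_w$, $s\in S$. The preorder $\le_R$ is its
image under inversion, and the two together generate $\le_{LR}$. The
associated equivalence classes are the \emph{left}, \emph{right} and
\emph{two-sided cells}.
\end{definition}

\section{The Temperley--Lieb ideal}

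\subsection{The quotient algebra}

Let $\J$ be the two-sided ideal of $\HH$ generated by the sums
$\sum_{d\in\langle s,t\rangle}T_d$, where $s,t$ are adjacent and
$\langle s,t\rangle$ is finite. By Proposition~\ref{kl}\,(iii), such a sum
equals $v^{\ell(w_{st})}C'_{w_{st}}$, so the bar involution descends to
$\HH/\J$. Let $\theta:\HH\to\HH/\J$ be the quotient map, and let $\LL$ be
the $\A^-$-span of the $\theta(\T_w)$ with $w\in W_c$.

The \emph{canonical basis} $\{c_w:w\in W_c\}$ of \cite[Theorem 2.3]{GL99} is
the unique basis of $\LL$ whose elements are bar-invariant and satisfy
$c_w\equiv\theta(\T_w)$ modulo $v^{-1}\LL$. It appears here only because
condition (iv) below refers to it.

Finally, let $\K$ be the $\A$-span of the $C'_w$ with $w\notin W_c$.

\subsection{A general criterion}

In this subsection $X$ is arbitrary. The first lemma expresses the known fact
that star operations preserve $W_c$; see \cite[Lemma 4.6]{Gr07}, where it is
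traced to Graham and Shi.

\begin{lemma}\label{string}
Let $s,t$ be adjacent. If $w\notin W_c$ ends in $ts$ and $t\notin R(w)$,
then $ws\notin W_c$.
\end{lemma}

\begin{proof}
Suppose that $ws\in W_c$. Write $w=xw_{ab}y$, reduced, with $a,b$ adjacent,
and fix reduced expressions for the three factors. The letter deleted in
Proposition~\ref{cox}\,(i) must belong to $w_{ab}$, since $ws\in W_c$. Thus
$ws=xdy$, reduced, where $d\in\langle a,b\rangle$ involves both $a$ and $b$.
It follows that $s\in y^{-1}\langle a,b\rangle y$.

As $t\in R(ws)$, the last $t$ in $xdy$ commutes with all later letters. If it
lies in $x$, then $t$ commutes with $a$, $b$ and $y$, and so with $s$, which
is false. If it lies in $d$, then $t\in R(w_{ab})$ and $t$ commutes with $y$.
If it lies in $y$, then $t\in R(y)$. The last two cases both give
$t\in R(w)$, which is also false.
\end{proof}

\begin{lemma}\label{mult}
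Let $s,t$ be adjacent. If $y\notin W_c$ and $t\in R(y)$, then
$C'_yC'_s\in\K$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{kl}\,(i), and may assume that $s\notin R(y)$. The
product $ys$ is then reduced, so $ys\notin W_c$. Any other term $C'_x$ has
$\mu(x,y)\ne0$ and $s\in R(x)$. If $t\in R(x)$, then $x\notin W_c$ by
Proposition~\ref{cox}\,(ii). If not, then $x=yt$ by
Proposition~\ref{kl}\,(ii). In that case $y$ ends in $st$, and
Lemma~\ref{string}, with $s$ and $t$ exchanged, gives $x\notin W_c$.
\end{proof}

The conclusions of the next theorem are the eight conditions of
\cite[Theorem 2.2.3]{GL}, in the same order.

\begin{theorem}\label{criterion}
Suppose that
\begin{equation}
\text{every $w\notin W_c$ ends in $ts$ for some adjacent $s,t$.}\tag{E}
\end{equation}
Then the following hold:
\begin{enumerate}
\item[(i)] $\J$ is spanned by a subset of the Kazhdan--Lusztig basis;
\item[(ii)] $\J=\K$;
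\item[(iii)] $\theta(C'_w)=0$ whenever $w\notin W_c$;
\item[(iv)] each $\theta(C'_w)$ lies in $\LL$, and is congruent modulo
$v^{-1}\LL$ to $c_w$ if $w\in W_c$ and to $0$ if not;
\item[(v)] $\theta(\T_w)\in v^{-1}\LL$ whenever $w\notin W_c$;
\item[(vi)] if $x\le_Lw$ and $w\notin W_c$, then $x\notin W_c$;
\item[(vii)] if $x\le_{LR}w$ and $w\notin W_c$, then $x\notin W_c$;
\item[(viii)] if $x\le_{LR}w$ and $x\in W_c$, then $w\in W_c$.
\end{enumerate}
In particular, $W_c$ and its complement are unions of cells of each kind.
\end{theorem}

\begin{proof}
We show by induction on $\ell(w)$ that
\begin{equation}\label{claim}
\HH C'_w\subseteq\J\cap\K\qquad\text{for all }w\notin W_c .
\end{equation}
Choose adjacent $s,t$ such that $w$ ends in $ts$.

Suppose first that $t\in R(w)$. Since also $s\in R(w)$,
Proposition~\ref{kl}\,(iii) shows that $P_{x,w}$ depends only on the coset
$x\langle s,t\rangle$. Hence
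$C'_w\in\HH\sum_{d\in\langle s,t\rangle}T_d\subseteq\J$. By
Proposition~\ref{kl}\,(iv), every $C'_x$ occurring in an element of
$\HH C'_w$ has $s,t\in R(x)$, so $\HH C'_w\subseteq\K$.

Suppose next that $t\notin R(w)$, and put $y=ws$. Then $t\in R(y)$, and
$y\notin W_c$ by Lemma~\ref{string}. For $h\in\HH$ we have
\[
hC'_w=(hC'_y)C'_s-\sum_{x<y,\ s\in R(x)}\mu(x,y)\,hC'_x .
\]
By Lemma~\ref{mult}, each $x$ contributing to the sum lies outside $W_c$, so
the sum is in $\J\cap\K$ by induction. Induction also gives
$hC'_y\in\J\cap\K$. Together with Proposition~\ref{kl}\,(iv), this makes
$hC'_y$ a combination of elements $C'_z$ with $z\notin W_c$ and $t\in R(z)$.
Thus $(hC'_y)C'_s$ lies in $\K$ by Lemma~\ref{mult}, and it lies in the ideal
$\J$. This proves \eqref{claim}.

By \eqref{claim}, $\K$ is a left ideal contained in $\J$. It is stable under
the anti-automorphism $C'_w\mapsto C'_{w^{-1}}$, so it is a two-sided ideal.
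It contains the generators $C'_{w_{st}}$ of $\J$, and therefore $\K=\J$.
This gives (i)--(iii), and (vi)--(viii) hold because $\K$ is an ideal.

It remains to read off (iv) and (v). By (ii), the $\theta(C'_x)$ with
$x\in W_c$ form a basis of $\HH/\J$. Inverting the unitriangular relations
\eqref{tri} and applying $\theta$, we get
\[
\theta(\T_w)\in\theta(C'_w)+\sum_{x<w,\ x\in W_c}v^{-1}\A^-\,\theta(C'_x)
\qquad(w\in W).
\]
The relations with $w\in W_c$ are again unitriangular. So the
$\theta(\T_w)$, $w\in W_c$, also form a basis of $\HH/\J$, and the
$\theta(C'_w)$, $w\in W_c$, form an $\A^-$-basis of $\LL$. Consequently
$\theta(\T_w)\equiv\theta(C'_w)$ modulo $v^{-1}\LL$ for every $w$. For
$w\notin W_c$ this is (v). For $w\in W_c$ it shows that the bar-invariant
element $\theta(C'_w)$ is $c_w$, which with (iii) gives (iv).
\end{proof}

\section{Type $B$ and the other finite types}

\subsection{Statement of results}

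We can now prove the theorem of Green and Losonczy
\cite[Theorem 3.1.1]{GL}.

\begin{theorem}\label{main}
In type $B_n$, conditions {\rm(i)--(viii)} of Theorem~\ref{criterion} all
hold. In particular, $W_c(B_n)$ is closed upwards under $\le_{LR}$ and is a
union of two-sided cells.
\end{theorem}

The same criterion recovers the classification in
\cite[Corollary 3.1.3]{GL}.

\begin{corollary}\label{finite}
Let $W(X)$ be finite and irreducible. If $X$ has no subgraph of type $D_4$,
then {\rm(i)--(viii)} hold. If it has one, then $W_c$ is not a union of left
cells, and so not a union of two-sided cells.
\end{corollary}

\subsection{Proof of Theorem \ref{main}}

Regard $W(B_n)$ as the group of permutations $w$ of $\{1,\dots,2n\}$ with
$w(2n+1-i)=2n+1-w(i)$. For $1\le i<2n$, let $r_i$ be the Coxeter generator
that exchanges $i$ and $i+1$. Thus $r_n=(n,n+1)$, and
\[
r_i=r_{2n-i}=(i,i+1)(2n-i,2n+1-i)\qquad(i\ne n).
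\]
The adjacent pairs are the pairs $\{r_i,r_{i+1}\}$, and $r_i\in R(w)$ if and
only if $w(i)>w(i+1)$; see \cite[\S8.1]{BB}.

In view of Theorem~\ref{criterion}, the following lemma completes the proof.

\begin{lemma}\label{parity}
Condition {\rm(E)} holds in type $B_n$.
\end{lemma}

\begin{proof}
Let $w=xw_{st}y$ be reduced, with $\{s,t\}=\{r_j,r_{j+1}\}$. The entries of
$xw_{st}$ in positions $j,j+1,j+2$ are decreasing. Right multiplication by a
generator that raises the length only swaps neighbouring entries that were in
increasing order. So these three values still occur in decreasing order in
$w(1),\dots,w(2n)$. Two of them occupy positions of the same parity, and
hence
\[
w(i)>w(i+2)\quad\text{for some }i.
\]

Write $w=ud$ as in Proposition~\ref{cox}\,(ii), with $I=\{r_i,r_{i+1}\}$.
The orbit of $\langle I\rangle$ containing $i$ and $i+2$ is an interval in
which consecutive points are exchanged by members of $I$, so $u$ is
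increasing on it. Therefore $d(i)>d(i+2)$. A generator moves each point by at
most $1$, so $\ell(d)\ge2$. Thus $d$, and with it $w$, ends in $r_ir_{i+1}$
or $r_{i+1}r_i$.
\end{proof}

\begin{remark}
The same proof applies to $\widetilde A_n$ and $\widetilde C_n$ ($n\ge2$),
viewed as groups of permutations of $\mathbb Z$ \cite[\S\S8.3--8.4]{BB}. For
$\widetilde C_n$ one first discards the points fixed by the whole group and
renumbers the rest. This recovers the results of \cite{Shi1,Shi2} in these
two types.
\end{remark}

\subsection{Proof of Corollary \ref{finite}}

Condition (E) is clear for dihedral groups, and it passes to standard
parabolic subgroups. It therefore holds in type $A$, and the first assertion
of the corollary reduces to the next lemma.

\begin{lemma}
Condition {\rm(E)} holds in types $F_4$ and $H_4$.
\end{lemma}

\begin{proof}
Name the generators $1,2,3,4$ along the graph, with bond strengths $3,4,3$
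for $F_4$ and $5,3,3$ for $H_4$. Let $U$ be the set of elements that do not
end in two adjacent generators. We must show that $U\subseteq W_c$. Any final
segment of a reduced expression for an element of $U$ represents an element
of $U$, so we may build up $U$ by adding letters on the left.

Let $z$ be a product of distinct commuting generators. If $r$ is adjacent to
exactly one letter $a$ of $z$, then $rz$ ends in $ra$. So an element of $U$
that is not a product of commuting generators has a reduced expression ending
in $213$ or $324$. For $F_4$, symmetry lets us assume the former.

The table follows these words to the left. A word $rz$ is \emph{excluded} if
it is not a reduced expression for an element of $U$. Each displayed equality
excludes its left side, since the right side has equally many letters and
ends in two adjacent generators. For $z=213$ and $z=324$ we try every letter
but the first. For a longer word $z=az'$ we need only try the letters
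adjacent to $a$: if $r\neq a$ commutes with $a$, then $rz=arz'$, and $rz'$ is
already excluded.
\[
\begin{array}{c|r|l|r}
 & z & \text{excluded} & \text{remaining}\\ \hline
F_4 & 213 & 1213=2123,\ \ 4213=2143 & 3213\\
 & 3213 & 23213=32321 & 43213\\
 & 43213 & 343213=432143 & \text{none}\\ \hline
H_4 & 324 & 1324=3412,\ \ 2324=3234,\ \ 4324=3432 & \text{none}\\
 & 213 & 3213=2321,\ \ 4213=2143 & 1213\\
 & 1213 & & 21213\\
 & 21213 & 121213=212123 & 321213\\
 & 321213 & 2321213=3212321 & 4321213\\
 & 4321213 & 34321213=43212143 & \text{none}
\end{array}
\]
The commutation class of each listed $z$ consists of two words, differing in
the order of the last two letters, and neither admits any other braid move.
Since braid moves connect all reduced expressions of an element
\cite[Theorem 3.3.1]{BB}, each $z$ is fully commutative.
\end{proof}

The second assertion of the corollary follows from a shortened form of
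\cite[Example 2.2.5]{GL}.

\begin{example}
Let $t$ be the branch node of a subgraph of type $D_4$, with neighbours
$s_1,s_2,s_3$. Put $a=s_1s_2s_3\in W_c$ and
$w=s_1s_2ta=s_1(s_2ts_2)s_1s_3\notin W_c$. From $C'_s=\T_s+v^{-1}$ and
$C'_{s_i}C'_a=(v+v^{-1})C'_a$ we obtain
\begin{multline*}
C'_{s_1}C'_{s_2}C'_tC'_a-(v+v^{-1})C'_a\\
=\bigl(\T_{s_1s_2t}+v^{-1}\T_{s_1t}+v^{-1}\T_{s_2t}+v^{-2}\T_t
+v^{-1}+v^{-3}\bigr)C'_a .
\end{multline*}
The left side is bar-invariant. The right side has the form \eqref{tri}, by
Proposition~\ref{cox}\,(ii) with $I=\{s_1,s_2,s_3\}$. So this element is
$C'_w$, and $\mu(a,w)=1$. Now $s_3a<a$, while $s_3w=(at)a$ is reduced and so
$s_3w>w$. Hence $C'_a$ occurs in $C'_{s_3}C'_w$, and $a\le_Lw$. Also
$w\le_La$, because $w=(s_1s_2t)a$ is reduced. Thus $a$ and $w$ lie in the
same left cell.
\end{example}

\end{document}
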